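\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[citecolor=blue,final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[2]{\left\{#1 \mid #2\right\}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RA}[1]{\Longrightarrow_{#1}}
\newcommand{\RAS}[1]{\Longrightarrow^{*}_{#1}}
\newcommand{\al}{\operatorname{alph}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\Hbar}{\overline{\mathbf{H}}}

\begin{document}
\title{Subword-reducing Church-Rosser representations for all regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every regular language is a union of congruence classes of a finite confluent rewriting system of finite index whose rules only delete letters. Such a system is subword-reducing and hence Parikh-reducing; both existence problems were open. Every subgroup of the resulting monoid embeds into the syntactic monoid, and the size of the resulting monoid is singly exponential. For length-reducing systems we determine the optimal size up to a constant factor in the exponent: for $m$ letters and monoids with $n$ elements it is $m^{\Theta(n\log^*(mn))}$ in the worst case.
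\end{abstract}

\section{Introduction}
Church-Rosser congruential languages go back to McNaughton, Narendran and Otto \cite{MNO88}. They are the finite unions of congruence classes of finite, confluent and length-reducing semi-Thue systems. For a long time it was unknown whether all regular languages are of this form. Diekert, Kufleitner and Weil \cite{DKW12} settled the star-free case with \emph{subword-reducing} systems, in which the right side of each rule arises from its left side by deleting letters. The general case is due to Diekert, Kufleitner, Reinhardt and Walter \cite{DKRW15}. They construct a weight-reducing system for each given weight function, and in the preprint of their paper they express doubt that subword-reducing systems exist in general.

Walter \cite{Wal17} studied an intermediate condition. A system is \emph{Parikh-reducing} if it reduces all weights at once. He found such systems of finite index for the languages whose syntactic monoid has only abelian subgroups, which extends a result of Niemann and Waldmann \cite{NW02}, and for group languages over two letters. He reduced the general problem to finite groups and left that case open. His upper bounds on the index are triply exponential for abelian groups and quadruply exponential for monoids with abelian subgroups. His lower bound is $(m^n-1)/(m-1)$ for $m$ letters and a monoid with $n$ elements. The survey of Diekert and Fleischer \cite{DF17} lists the existence of Parikh-reducing and of subword-reducing systems for all regular languages as open, and we are not aware of later progress.

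We solve both problems. Our main result, Theorem~\ref{thm:main}, states that \emph{every homomorphism from $A^*$ to a finite monoid $M$ factorizes through a subword-reducing Church-Rosser system $S$ of finite index}. The construction introduces no new groups: the induced homomorphism $A^*/S\to M$ is injective on subgroups. This contains the results on aperiodic and on abelian subgroups as special cases. Moreover, the irreducible words have length polynomial in $m$ and $n$, so the index is singly exponential. If the system only has to be length-reducing, we prove matching upper and lower bounds of the form $m^{\Theta(n\log^*(mn))}$, see Theorem~\ref{thm:tight}.

From \cite{DKRW15,Wal17} we take the idea of using one kind of rule for periodic factors and another kind between marker words. From \cite{DKW12} we take the idea of lifting rules from a code by attaching a separator. We do not use local divisors. Instead we combine two tools from other areas. One is Krieger's marker lemma \cite{Kri82}, made quantitative by the deterministic coin tossing of Cole and Vishkin \cite{CV86}, as in locally consistent parsing \cite{MSU97}. The other is the move-to-front encoding of words \cite{BSTW86}. The lower bound is modelled on the $\log^*$ lower bound for distributed colouring \cite{Lin92} and on the use of Ramsey's theorem in that area \cite{NS95}.

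\section{Preliminaries}
\paragraph*{Words and Languages}
Alphabets are finite and nonempty. We write $1$ for the empty word, $\abs{u}$ for the length of $u$, and $\al(u)$ for the set of letters in $u$. If $w=xuy$, then $u$ is a \emph{factor} of $w$. If $u$ arises from $w$ by deleting letters, then $u$ is a \emph{subword} of $w$. A factor or subword of $w$ is \emph{proper} if it differs from $w$. A homomorphism $\varphi:A^*\to M$ \emph{recognizes} the unions of sets $\varphi^{-1}(s)$ with $s\in M$. The regular languages are those recognized by homomorphisms to finite monoids.

Logarithms have base $2$, and $\log^* x$ is the number of times one has to apply $\log$ to $x$ to reach a value at most $1$. All implied constants are absolute.

\paragraph*{Algebra}
A \emph{subgroup} of a monoid is a subsemigroup which is a group. For a variety $\mathbf H$ of finite groups, $\Hbar$ denotes the class of finite monoids all of whose subgroups lie in $\mathbf H$. The \emph{order} of an element $s$ of a finite semigroup is the least $p\geq1$ such that $s^{i+p}=s^i$ for some $i$. It divides every $e$ such that $s^{i+e}=s^i$ for some $i$. If the semigroup has $n$ elements, then $p\leq n$ and $s^{n+p}=s^n$. The elements $st$ and $ts$ have the same order, because $(ts)^{i+1}=t(st)^is$.

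\paragraph*{Combinatorics on Words}
A number $q\geq 1$ is a \emph{period} of a word if any two letters at distance $q$ are equal. A nonempty word is \emph{primitive} if it is not a power of a shorter word. The words $xy$ and $yx$ are called \emph{conjugate}.

\begin{theorem}[Fine and Wilf \cite{FW65}]\label{thm:fw}
A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{theorem}

If a word has period $p$, and one of its factors of length at least $p$ has a period $g$ dividing $p$, then the whole word has period $g$. Together with Theorem~\ref{thm:fw} this gives the following.

\begin{lemma}\label{lem:period}
If two words with smallest periods $p$ and $q$ have a common factor of length at least $p+q$, then $p=q$. If $\delta$ is primitive, then a factor of a power of $\delta$ of length at least $2\abs\delta$ has smallest period $\abs\delta$.
\end{lemma}

\paragraph*{Rewriting systems}
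A \emph{system} over $A$ is a set $S\subseteq A^*\times A^*$ of rules $\ell\to r$; we allow $S$ to be infinite. We write $x\ell y\RA{S}xry$ for a rewriting step and call this occurrence of $\ell$ a \emph{redex}. If $u\RAS{S}v$, then $v$ is a \emph{descendant} of $u$. A word without a redex is \emph{irreducible}. The system is \emph{confluent} if any two descendants of a word have a common descendant. It is
\begin{itemize}
\item \emph{length-reducing} if $\abs r<\abs\ell$ for all rules,
\item \emph{Parikh-reducing} if, in addition, no letter occurs more often in $r$ than in $\ell$,
\item \emph{subword-reducing} if $r$ is a proper subword of $\ell$ for all rules.
\end{itemize}
Each of these conditions implies the previous one. By Newman's lemma, a length-reducing system is confluent if the results of any two single steps from a word have a common descendant, see \cite{BO93}. In that case each class of the congruence generated by $S$ contains exactly one irreducible word, which is the unique shortest word of the class.

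The quotient monoid is denoted by $A^*/S$, and its size is the \emph{index} of $S$. A \emph{Church-Rosser system} is a finite, length-reducing and confluent system. We say that $\varphi:A^*\to M$ \emph{factorizes through} $S$ if $\varphi(\ell)=\varphi(r)$ for all rules. Then $\varphi$ induces a homomorphism $A^*/S\to M$. If $S$ is also a Church-Rosser system, then $A^*/S$ is a \emph{Church-Rosser representation} of $\varphi$. The next lemma allows us to work with infinite systems.

\begin{lemma}\label{lem:finite}
Let $S$ be a length-reducing confluent system with finitely many irreducible words. Then $S$ contains a Church-Rosser system $S_0$ with the same irreducible words and the same congruence.
\end{lemma}
\begin{proof}
Let $S_0$ consist of the rules whose left side has no reducible proper factor. Such a left side is an irreducible word followed by a letter, so $S_0$ is finite. Every reducible word contains such a left side. Hence every maximal $S_0$-derivation from a word ends in the unique $S$-irreducible word of its class.
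\end{proof}

\section{Subword-reducing Church-Rosser systems}\label{sec:main}
\subsection{Outline}
Our aim is the following theorem.

\begin{theorem}\label{thm:main}
Every homomorphism $\varphi:A^*\to M$ to a finite monoid factorizes through a subword-reducing Church-Rosser system $S$ of finite index. Moreover, $S$ can be chosen with the following two properties.
\begin{enumerate}[a)]
\item The induced homomorphism $A^*/S\to M$ is injective on every subgroup.
\item If $m=\abs A\geq2$ and $n=\abs M\geq2$, then all irreducible words have length $\Oh(m^5n^2(n+\log^*m))$, and $\abs{A^*/S}\leq m^{\Oh(m^5n^2\log^*(mn))}$.
\end{enumerate}
\end{theorem}

The system is constructed in this section. Part a) is proved in Section~\ref{sec:groups} and part b) in Section~\ref{sec:complexity}.

The essential rules have the form $\omega u\omega'\to\omega v(u)\omega'$, where $\omega$ and $\omega'$ are markers, $u$ is long, and $v(u)$ is a short word with the same image as $u$. In Subsection~\ref{sub:markers} we choose the markers so that their occurrences are always far apart. This makes the rules confluent for any choice of the short words.

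It remains to ensure that $v(u)$ is a subword of $u$. This will hold if $u$ splits into many factors each of which contains all letters of $u$. We therefore measure length in suitable blocks rather than in letters. Subsection~\ref{sub:paths} assigns a level to the positions of a word, and in Subsection~\ref{sub:system} the marker rules are set up once for each level. A further kind of rule keeps the blocks short, which is the reason for the polynomial bound.

\subsection{Markers}\label{sub:markers}
The following is a version of Krieger's marker lemma with an explicit marker length.

\begin{lemma}\label{lem:markers}
Let $N,Q\geq2$. There is a number $W\geq 2N$ with $W\in\Oh(N\log^*(NQ))$ such that every alphabet $K$ with at most $Q$ letters admits a set $\Omega\subseteq K^W$ of \emph{markers} with the following properties.
\begin{enumerate}[a)]
\item Two different occurrences of markers in a word start at least $N$ positions apart. In particular, no marker has a period less than $N$.
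\item Every word without a marker as a factor can be written as $xyz$, where $\abs x,\abs z\leq W$ and $y$ has a period less than $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a bi-infinite word $(a_i)_{i\in\mathbb Z}$ over $K$. The \emph{name} of position $i$ is $a_i\cdots a_{i+2N-1}$. Let $X_0$ be the set of positions whose name has no period less than $N$. Two elements of $X_0$ at distance $d$ with $0<d<N$ have different names, since otherwise this name would have period $d$.

Put $h=\lceil\log N\rceil$ and $d_j=\min(2^j,N)$. We define sets $X_0\supseteq X_1\supseteq\dots\supseteq X_h$ such that different elements of $X_j$ have distance at least $d_j$. Given $X_j$, join two of its elements if their distance is less than $d_{j+1}$. Since $d_{j+1}\leq2d_j$, only consecutive elements are joined. The names, read as numbers below $Q^{2N}$, form a proper colouring of this graph.

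We reduce the number of colours as in \cite{CV86}. In one round, a vertex of colour $c$ receives the colour $2e+c_e$. Here $c_e$ is the $e$-th binary digit of $c$, and $e\geq0$ is the least index at which $c$ differs from the colour of the right neighbour; if there is no right neighbour, then $e=0$. The new colouring is proper, and colours below $2^b$ become colours below $2b$. After $\Oh(\log^*(NQ))$ rounds all colours are below $6$. Now, for $c=0,\dots,5$ in turn, select every vertex of colour $c$ which has no selected neighbour. The selected vertices form a maximal independent set $X_{j+1}$.

Whether $i$ belongs to $X_{j+1}$ depends only on the elements of $X_j$ within distance $\Oh(2^j\log^*(NQ))$ of $i$ and on their names. Summing over $j$, we obtain a number $R\in\Oh(N\log^*(NQ))$, which we take to be at least $4N$, such that the word $a_{i-R}\cdots a_{i+R}$ alone decides whether $i\in X_h$. Let $W=2R+1$ and let $\Omega$ consist of the words for which the answer is positive. Since $d_h=N$ and finite words extend to bi-infinite ones, a) holds. A marker with a period $q<N$ would extend to a word with two occurrences at distance $q$.

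For b), let $w$ contain no marker. We may assume $w=xyz$ with $\abs x=\abs z=W$, and we extend $w$ to a bi-infinite word. By maximality of the independent sets, every element of $X_0$ has distance at most $d_1+\dots+d_h\leq4N\leq R$ from an element of $X_h$. So if a position of $y$ belonged to $X_0$, then $w$ would contain a marker. Thus the names of all positions of $y$ have a period less than $N$. Consecutive names share $2N-1$ letters, so they have the same smallest period by Lemma~\ref{lem:period}. This number is a period of $y$.
\end{proof}

Let $2\leq n\leq N$, and let $K,Q,W,\Omega$ be as in Lemma~\ref{lem:markers}. Suppose we are given a congruence $\approx$ on $K^+$ with the following data.
\begin{enumerate}[(C1)]
\item For every $u\in K^+$ a word $v(u)\approx u$ with $\abs{v(u)}<N$ is fixed, and it depends only on the class of $u$.
\item For every $\delta\in K^+$, the order $p(\delta)$ of the class of $\delta$ satisfies $p(\delta)\leq n$ and $\delta^{n+p(\delta)}\approx\delta^n$.
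\end{enumerate}
We define a system $T$ over $K$ with two kinds of rules. The \emph{$\Delta$-rules} are
\[
\alpha\,\delta^{p(\delta)}y\,\beta\to\alpha\,y\,\beta ,
\]
where $\delta$ is primitive, $\abs\delta<N$, $\abs\alpha=\abs\beta=W$, $\abs y=nN$, and the left side has period $\abs\delta$. The \emph{$\Omega$-rules} are
\[
\omega\,u\,\omega'\to\omega\,v(u)\,\omega'\qquad\text{for $\omega,\omega'\in\Omega$ and $\abs u\geq N$.}
\]

\begin{proposition}\label{prop:T}
The system $T$ has the following properties.
\begin{enumerate}[a)]
\item Every rule has the form $\alpha u\beta\to\alpha u'\beta$ with $\abs\alpha=\abs\beta=W$, $u\approx u'$ and $\abs{u'}<\abs u$.
\item $T$ is confluent.
\item There are at most $Q^{\Oh(W)}$ irreducible words, and they have length $\Oh(W+nN)$.
\item If $u^2\approx u^3$, then $u^i$ and $u^{i+1}$ have a common descendant for all large $i$.
\end{enumerate}
\end{proposition}
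\begin{proof}
a) This is clear for $\Omega$-rules. In a $\Delta$-rule the word $y$ starts with $\delta^n$, so $\delta^{p(\delta)}y\approx y$ by (C2).

b) Consider two redexes in a word. If they share at most $W$ positions, then the two steps commute by a). So assume that they share more than $W$ positions, and let $z$ be their union.

Suppose both are $\Delta$-redexes, for the words $\delta$ and $\delta'$. Since $W\geq2N$, Lemma~\ref{lem:period} gives $\abs\delta=\abs{\delta'}$, and this number is a period of $z$. Hence $\delta$ and $\delta'$ are conjugate and $p(\delta)=p(\delta')$. Both steps turn $z$ into its prefix of length $\abs z-p(\delta)\abs\delta$.

Otherwise one of them is an $\Omega$-redex. If the other one is a $\Delta$-redex, then it contains no marker and therefore lies inside the $\Omega$-redex. So in any case $z=\omega u\omega'$ with $\omega,\omega'\in\Omega$ and $\abs u\geq N$. We claim that $z\RA{T}z'$ implies $z'\RAS{T}\omega v(u)\omega'$. This is trivial if an $\Omega$-rule is applied to all of $z$. In the remaining cases a) gives $z'=\omega u'\omega'$ with $u'\approx u$. After a $\Delta$-rule we have $\abs{u'}\geq nN\geq N$. If an $\Omega$-rule is applied to a proper factor of $z$, then at least $N$ letters of $z$ lie outside this factor by Lemma~\ref{lem:markers}~a), and again $\abs{u'}\geq N$. Hence $z'\RA{T}\omega v(u')\omega'=\omega v(u)\omega'$.

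c) Write an irreducible word without markers as $xyz$ according to Lemma~\ref{lem:markers}~b). Then $\abs y<2W+2nN$, since otherwise $y$ contains a $\Delta$-redex. The word $y$ is determined by its length, its smallest period, and a prefix of length less than $N$. As $n\leq N\leq W$, there are at most $Q^{\Oh(W)}$ such words $xyz$. In an irreducible word with markers, the factor from the start of the first marker to the end of the last marker has length less than $2W+N$. The parts before and after it are irreducible and contain no markers. Both bounds follow.

d) Write $u=\delta^e$ with $\delta$ primitive. If $\abs\delta<N$, then $p(\delta)$ divides $e$, and $\Delta$-rules reduce $u^{i+1}$ to $u^i$ for large $i$. If $\abs\delta\geq N$, then Lemma~\ref{lem:period} and Lemma~\ref{lem:markers}~b) show that some power of $u$ contains a marker, say $u^j=x\omega y$. Thus $u^{2j+i}=x\,\omega\,(yu^ix)\,\omega\,y$. For $i\geq N$ this word reduces to $x\,\omega\,v(yu^2x)\,\omega\,y$, which does not depend on $i$.
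\end{proof}

\subsection{Move-to-front paths}\label{sub:paths}
From now on we fix $\varphi:A^*\to M$ and put $m=\abs A$ and $n=\abs M$. If $n=1$, then the rules $a\to1$ for $a\in A$ prove Theorem~\ref{thm:main}. If $A=\{a\}$, then the single rule $a^{i+p}\to a^i$ which presents $\varphi(A^*)$ does. So we assume $m,n\geq2$.

A \emph{list} is a word over $A$ without repeated letters. For $u\in A^*$ let $\lambda(u)$ be the list of the letters of $u$, ordered by their last occurrences from right to left. Then $\lambda(u)$ is a prefix of $\lambda(wu)$, and $\lambda(wu)$ is determined by $\lambda(w)$ and $\lambda(u)$. For a list $\pi$ and $u\in\al(\pi)^*$, let $\pi\cdot u$ be $\lambda(u)$ followed by the remaining letters of $\pi$ in their old order. Thus reading a letter moves it to the front of the list, and $\lambda(wu)=\lambda(w)\cdot u$ for $u\in\al(w)^*$.

We regard the set $\Gamma$ of nonempty lists as a new alphabet and call its letters \emph{edges}. The \emph{level} of an edge is its length as a list. The homomorphism $\sigma:\Gamma^*\to A^*$ maps each edge to its last letter. For $a\in\al(\pi)$, let $\langle\pi,a\rangle\in\Gamma$ be the prefix of $\pi$ which ends with $a$. We extend this notation to $\al(\pi)^*$ by
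\[
\langle\pi,1\rangle=1,\qquad\langle\pi,ua\rangle=\langle\pi,u\rangle\,\langle\pi\cdot u,a\rangle .
\]
The words $\langle\pi,u\rangle\in\Gamma^*$ are called \emph{paths}. Factors of paths are paths, and $\sigma(\langle\pi,u\rangle)=u$. The \emph{height} of a path is the largest level of its edges; the empty path has height $0$. For example, $\langle abc,bbac\rangle=(ab)(b)(ba)(abc)$ has height $3$. The length $\abs x$ of a path $x$ is its number of edges.

\begin{lemma}\label{lem:paths}
Let $x=\langle\pi,u\rangle$ be a path of height $k\geq1$.
\begin{enumerate}[a)]
\item The shortest prefix of $\pi$ containing all letters of $u$ has length $k$ and depends only on $x$. We call it the \emph{source} $\src(x)$. A list $\rho$ satisfies $x=\langle\rho,u\rangle$ if and only if $\src(x)$ is a prefix of $\rho$.
\item If $x$ has at least $k$ edges of level $k$, then every letter of $\src(x)$ occurs in $u$.
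\end{enumerate}
\end{lemma}
\begin{proof}
a) An edge of level $j$ rotates the first $j$ places of the list and fixes the others. So as long as only letters from a prefix $\pi'$ of $\pi$ are read, these letters stay in front, and the edges are the same as if we had started with $\pi'$. The first letter outside $\pi'$ produces an edge of level greater than $\abs{\pi'}$. This proves the claim on the length and the ``if'' part. An edge of level $k$ displays the first $k$ letters of the current list. Undoing the rotations of the preceding edges recovers the first $k$ letters of $\pi$ from $x$. This proves the rest.

b) Suppose that a letter $c$ of $\src(x)$ does not occur in $u$. Then $c$ never moves forward, and every edge of level $k$ moves it back by one place. Since $c$ stays among the first $k$ places, there are at most $k-1$ such edges.
\end{proof}

Two nonempty paths are \emph{equivalent}, written $x\equiv x'$, if
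\[
\src(x)=\src(x'),\qquad\varphi(\sigma(x))=\varphi(\sigma(x')),\qquad\lambda(\sigma(x))=\lambda(\sigma(x')).
\]
Equivalent paths have the same height, and their images under $\sigma$ contain the same letters.

\begin{lemma}\label{lem:equiv}
Let $x$ be a nonempty path.
\begin{enumerate}[a)]
\item If $yxy'$ is a path and $x'\equiv x$, then $yx'y'$ is a path and $yx'y'\equiv yxy'$.
\item There is a path $\tilde x\equiv x$ such that $\abs{\tilde x}\leq mn$ and $\sigma(\tilde x)$ is a subword of $\sigma(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $yxy'=\langle\pi,\sigma(yxy')\rangle$ and $\rho=\pi\cdot\sigma(y)$. Then $\src(x')=\src(x)$ is a prefix of $\rho$, so $x'=\langle\rho,\sigma(x')\rangle$. Moreover $\rho\cdot\sigma(x')=\rho\cdot\sigma(x)$. Hence $yx'y'=\langle\pi,\sigma(yx'y')\rangle$. The words $\sigma(yx'y')$ and $\sigma(yxy')$ agree under $\varphi$ and under $\lambda$. In particular they contain the same letters, so the sources agree as well.

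b) Write $\sigma(x)=u_1c_1\cdots u_jc_j$, where the $c_i$ are the last occurrences of the $j\leq m$ letters. A word of length at least $n$ has two prefixes with the same image under $\varphi$, and the factor between them can be deleted. So each $u_i$ has a subword $u_i'$ with $\abs{u'_i}<n$ and $\varphi(u_i')=\varphi(u_i)$. Take $\tilde x=\langle\src(x),u_1'c_1\cdots u_j'c_j\rangle$.
\end{proof}

\subsection{Arbitrary finite monoids}\label{sub:system}
We first construct a system $P$ over $\Gamma$ and then transfer it to $A^*$. Every rule of $P$ will have the form
\begin{equation}\label{eq:form}
\gamma x\gamma'\to\gamma x'\gamma'\qquad\text{with $x\equiv x'$ and $\sigma(x')$ a proper subword of $\sigma(x)$,}
\end{equation}
where $\gamma,\gamma'$ are edges and the left side is a path. By Lemma~\ref{lem:equiv}~a), such rules rewrite paths to equivalent shorter paths. Put
\[
N=m^2n+2,\qquad Q=(m+1)^{2mn},
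\]
and let $W\in\Oh(m^2n\log^*(mn))$ be given by Lemma~\ref{lem:markers}. The \emph{height} of a rule is the height of its left side. For $k=1,\dots,m$ in turn we define the rules of height $k$, first the gap rules and then the block rules.

\paragraph*{Gap rules}
A \emph{gap} is a path $\gamma x\gamma'$ in which the height of $x$ is less than the levels of both edges $\gamma$ and $\gamma'$. It is \emph{long} if $\abs x>mn$. Consider the long gaps $\gamma x\gamma'$ of height $k$ which contain no redex of height less than $k$ and have no long gap as a proper factor. For each of them we add one rule
\[
\gamma x\gamma'\to\gamma\tilde x\gamma',
\]
with $\tilde x$ as in Lemma~\ref{lem:equiv}~b). It has the form \eqref{eq:form}. Every long gap contains a minimal one. So, by induction on $k$, every long gap of height at most $k$ is now reducible.

\paragraph*{Block rules}
A \emph{$k$-block} is a path $b=\gamma x$, where $\gamma$ is an edge of level $k$ and $x$ has height less than $k$. A path of height $k$ which starts with an edge of level $k$ factorizes uniquely into $k$-blocks, and its source is its first edge. Such a path $z$ can be followed by exactly one edge of level $k$, namely $\nxt(z)=\src(z)\cdot\sigma(z)$. This edge depends only on the equivalence class of $z$.

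Let $K_k$ be the set of $k$-blocks $b$ such that $b\nxt(b)$ is irreducible for the rules defined so far. Then $b\nxt(b)$ is a gap which is not long. Since $b=\gamma x$ is determined by $\gamma$ and $\sigma(x)$, we get $\abs{K_k}\leq m^m(m+1)^{mn}\leq Q$. We regard $K_k$ as an alphabet and $K_k^+$ as a subset of $\Gamma^+$. A word $b_1\cdots b_s\in K_k^+$ is a path if and only if $b_{i+1}$ starts with $\nxt(b_i)$ for all $i<s$.

For $u,u'\in K_k^+$ write $u\approx u'$ if they are equivalent paths or if neither of them is a path. This is a congruence by Lemma~\ref{lem:equiv}~a). We verify (C1) and (C2).

If there are words in $K_k^+$ which are not paths, then their class contains a word of two blocks, which we take as its representative. If $u\in K_k^+$ is a path, let $v(u)$ be a shortest path which is equivalent to $u$ and starts with the edge $\src(u)$. We make this choice once for each class. Applying Lemma~\ref{lem:equiv} to $u$ without its first edge shows that $v(u)$ has at most $mn+1<N$ edges. All blocks $b$ of $v(u)$ lie in $K_k$. Indeed, by \eqref{eq:form}, a redex in $b\nxt(b)$ would yield a shorter equivalent path with the same first edge. This gives (C1).

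If $\delta\in K_k^+$ and $\delta^2$ is a path, then all powers of $\delta$ are paths with the same source and the same image under $\lambda\circ\sigma$. So $\delta^i\approx\delta^j$ holds if and only if $\varphi(\sigma(\delta))^i=\varphi(\sigma(\delta))^j$. If $\delta^2$ is not a path, then $\delta^i\approx\delta^2$ for all $i\geq2$. In both cases (C2) holds.

Let $T_k$ be the system over $K_k$ from Proposition~\ref{prop:T} for these data. The \emph{block rules} of height $k$ are
\[
\ell\nxt(\ell)\to r\nxt(\ell)\qquad\text{for all rules $\ell\to r$ of $T_k$ such that $\ell$ is a path.}
\]

\begin{lemma}\label{lem:subword}
The block rules have the form \eqref{eq:form}.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:T}~a), the rule $\ell\to r$ replaces an inner factor $u\in K_k^+$ of $\ell$ by an equivalent path $u'$. By Lemma~\ref{lem:equiv}~a), it remains to show that $\sigma(u')$ is a proper subword of $\sigma(u)$. This is clear for a $\Delta$-rule, which deletes a factor.

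For an $\Omega$-rule we have $u'=v(u)=\gamma x$, where $\gamma=\src(u)$, $\abs x\leq mn$, and all letters of $\sigma(x)$ occur in the list $\gamma$. The path $u$ has at least $N$ blocks, so it is longer than $u'$. Write $u=b\,u_1\cdots u_{mn}$, where $b$ is a block and each $u_i$ consists of at least $m\geq k$ blocks. Since $u$ has height $k$, the source of each $u_i$ is a rearrangement of $\gamma$. By Lemma~\ref{lem:paths}~b), each $\sigma(u_i)$ contains all letters of $\gamma$. Hence $\sigma(x)$ is a subword of $\sigma(u_1\cdots u_{mn})$. Finally, $b$ starts with $\gamma$.
\end{proof}

This completes the definition of $P$. The left side of a block rule of height $k$ has at least three edges of level $k$, whereas a gap of height $k$ has at most two. So the irreducibility conditions in the construction remain valid for the whole system:
\begin{enumerate}[(P1)]
\item The left side of a gap rule has no reducible proper factor, and it is the left side of no other rule.
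\item A $k$-block $b$ lies in $K_k$ if and only if $b\nxt(b)$ is irreducible for $P$.
\end{enumerate}
Moreover, derivations in $T_k$ can be lifted:
\begin{enumerate}[(P3)]
\item If $z\in K_k^+$ is a path and $z\RAS{T_k}z'$, then $z\nxt(z)\RAS{P}z'\nxt(z)$.
\end{enumerate}

\begin{lemma}\label{lem:confluent}
Every path has exactly one irreducible descendant for $P$.
\end{lemma}
\begin{proof}
The set of paths is closed under rewriting, and $P$ is length-reducing. By Newman's lemma it suffices to consider two different steps on a path, with redexes $\ell$ and $\ell'$. If these share at most one edge, then the steps commute by \eqref{eq:form}. So assume that they share at least two edges. We show that both steps use block rules of the same height.

In every left side, the level of an inner edge is at most the level of each of the two outer edges. For gap rules these inequalities are strict. For block rules both outer edges have the height of the rule as their level.

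Suppose first that neither redex contains the other, and that $\ell$ starts first. The first edge of $\ell'$ is an inner edge of $\ell$, and the last edge of $\ell$ is an inner edge of $\ell'$. So the level of each of these two edges is at most the level of the other. Thus the levels are equal, neither inequality is strict, and both rules are block rules of the same height.

Now suppose that $\ell$ contains $\ell'$. By (P1), $\ell$ belongs to a block rule, say of height $k$. By (P2), $\ell'$ does not lie within a single block of $\ell$ together with the edge following it. Hence $\ell'$ has an inner edge of level $k$. Since $\ell'$ has height at most $k$, it also belongs to a block rule of height $k$.

In both cases the union of the two redexes is $z\nxt(z)$ for a path $z\in K_k^+$, and the two steps come from steps of $T_k$ on $z$. They have a common descendant by Proposition~\ref{prop:T}~b) and (P3).
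\end{proof}

A \emph{core} is a path $z\gamma$, where $\gamma$ is an edge of some level $k$ and $z\in K_k^*$ is irreducible for $T_k$. By Proposition~\ref{prop:T}~c) there are only finitely many cores.

\begin{lemma}\label{lem:cores}
Every irreducible path is a product, in some order, of at most $2m$ cores and at most $2m$ paths of length at most $mn$.
\end{lemma}
\begin{proof}
Let $x$ be an irreducible path of height $k\geq1$. By (P2) and (P3), the factor from its first to its last edge of level $k$ is a core $c$. So $x=x_0cx_1$, where $x_0$ and $x_1$ have height less than $k$. If $x_0$ has height $j\geq1$, then in the same way $x_0=x_0'c'y$, where $c'$ is a core of height $j$ and $x_0',y$ have height less than $j$. The path $y$ forms a gap with the last edge of $c'$ and the first edge of $c$. Long gaps are reducible, so $\abs y\leq mn$. We continue with $x_0'$, which is again followed by an edge of level greater than its height. This ends after fewer than $m$ rounds. The path $x_1$ is treated symmetrically.
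\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:main}]
Define a system over $A$ by
\[
S=\set{w\,\sigma(\ell)\to w\,\sigma(r)}{(\ell\to r)\in P,\ w\in A^*,\ \src(\ell)\text{ is a prefix of }\lambda(w)}.
\]
By \eqref{eq:form}, $S$ is subword-reducing and $\varphi$ factorizes through $S$. Write a word $u\in A^*$ as $u=a_1u_1\cdots a_ju_j$, where the $a_i$ are the first occurrences of its $j\leq m$ letters. Associate with $u$ the paths
\[
x_i=\langle\lambda(a_1u_1\cdots u_{i-1}a_i),u_i\rangle\qquad(1\leq i\leq j).
\]
We claim that the steps of $S$ on $u$ correspond to the steps of $P$ on the paths $x_i$.

Let $u=w'w\,\sigma(\ell)\,w''$, where $\src(\ell)$ is a prefix of $\lambda(w)$. All letters of $\sigma(\ell)$ occur in $w$, so this occurrence of $\sigma(\ell)$ lies inside some $u_i$. Since $\lambda(w)$ is a prefix of $\lambda(w'w)$, the corresponding factor of $x_i$ is $\langle\lambda(w'w),\sigma(\ell)\rangle=\ell$. Conversely, by Lemma~\ref{lem:paths}~a), an occurrence of $\ell$ in $x_i$ gives a redex of $S$, where $w$ is the whole preceding prefix of $u$. Since $\ell\equiv r$, the step replaces this occurrence of $\ell$ in $x_i$ by $r$ and changes neither the letters $a_1,\dots,a_j$ nor the other paths. This proves the claim.

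By Lemma~\ref{lem:confluent}, $u$ therefore has exactly one irreducible descendant, so $S$ is confluent. If $u$ is irreducible, then so are all $x_i$. By Lemma~\ref{lem:cores} there are only finitely many such words $u$. Lemma~\ref{lem:finite} now yields a finite subsystem with the same irreducible words and the same congruence.
\end{proof}

\section{Groups in the representation}\label{sec:groups}
We use the following criterion.

\begin{lemma}\label{lem:injective}
Let $\varphi$ factorize through $S$. Suppose that for every $w\in A^+$ with $\varphi(w)$ idempotent, we have $w^i=w^{i+1}$ in $A^*/S$ for some $i$. Then $A^*/S\to M$ is injective on every subgroup.
\end{lemma}
\begin{proof}
Let $h$ be an element of a subgroup with identity $e$, and suppose that $h$ and $e$ have the same image. This image is idempotent. So $h^i=h^{i+1}$ for some $i$, which is trivially true if $h$ is represented by the empty word. In a group this forces $h=e$.
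\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a)]
Let $w\in A^+$ with $\varphi(w)$ idempotent, and put $x=\langle\lambda(w),w\rangle$. Since $\lambda(w)\cdot w=\lambda(w)$, we have $x^i=\langle\lambda(w),w^i\rangle$ for all $i$. Let $k$ be the height of $x$ and write $x=x_0x_1$, where $x_1$ starts with an edge $\gamma$ of level $k$. Then $y=x_1x_0$ is a product of $k$-blocks, and $\nxt(y)=\gamma$.

Reduce each block of $y$, together with the edge following it, to an irreducible path. By \eqref{eq:form} and (P2) this gives $y\gamma\RAS{P}z\gamma$ with $z\in K_k^+$ and $z\equiv y$. Since $z$ starts with $\gamma$ and $\nxt(z)=\gamma$, all powers of $z$ are paths, and
\[
x^{i+1}=x_0y^ix_1\RAS{P}x_0z^ix_1 .
\]
Moreover, $\varphi(\sigma(z^{i+1}))=\varphi(\sigma(x_1))\,\varphi(w)^i\,\varphi(\sigma(x_0))$, which shows $z^2\approx z^3$. By Proposition~\ref{prop:T}~d) and (P3), the paths $x^{i+1}$ and $x^{i+2}$ have a common descendant for large $i$. Hence $w^{i+2}=w\,\sigma(x^{i+1})$ and $w^{i+3}=w\,\sigma(x^{i+2})$ have a common descendant for $S$, and Lemma~\ref{lem:injective} applies.
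\end{proof}

\begin{corollary}\label{cor:variety}
Let $\mathbf H$ be a variety of finite groups. A language $L\subseteq A^*$ is recognized by a monoid in $\Hbar$ if and only if it is a union of congruence classes of a subword-reducing Church-Rosser system $S$ with $A^*/S\in\Hbar$.
\end{corollary}

For the trivial variety this is the theorem of \cite{DKW12}. For abelian groups it strengthens the main result of \cite{Wal17} from Parikh-reducing to subword-reducing systems. For the variety of all finite groups it covers every regular language.

Every word reduces to the irreducible word of its class by deleting letters. So Theorem~\ref{thm:main} also has a consequence which does not mention rewriting.

\begin{corollary}
Every congruence of finite index on $A^*$ is refined by a congruence of finite index in which each class contains a word that is a subword of all words of the class.
\end{corollary}

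\section{Complexity of Church-Rosser systems}\label{sec:complexity}
We begin with the size of the subword-reducing system.

\begin{proof}[Proof of Theorem~\ref{thm:main}~b)]
By Lemma~\ref{lem:cores} and the description of the steps of $S$, an irreducible word is a product of $\Oh(m^2)$ words, each of which has length at most $mn$ or is the image of a core under $\sigma$. A block in $K_k$ has at most $mn+1$ edges. So by Proposition~\ref{prop:T}~c) there are at most $Q^{\Oh(W)}$ cores, and they have length $\Oh(mn(W+nN))$. Hence there are at most $Q^{\Oh(m^2W)}$ irreducible words, and they have length $\Oh(m^3n(W+nN))$. It remains to insert $N=m^2n+2$, $Q=(m+1)^{2mn}$ and $W\in\Oh(m^2n\log^*(mn))$, and to note that $\log^*(mn)\in\Oh(n+\log^*m)$.
\end{proof}

For length-reducing systems the paths are not needed, and the resulting bound is optimal.

\begin{theorem}\label{thm:tight}
There are constants $c,C>0$ such that the following holds for all $n\geq 2$ and all alphabets $A$ with $m\geq2$ letters.
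\begin{enumerate}[a)]
\item Every homomorphism $\varphi:A^*\to M$ with $\abs M=n$ has a Church-Rosser representation of size at most $m^{Cn\log^*(mn)}$ whose map to $M$ is injective on subgroups.
\item Every Church-Rosser representation of the homomorphism $A^*\to\mathbb Z/n\mathbb Z$ given by $w\mapsto\abs w\bmod n$ has size at least $m^{cn\log^*(mn)}$.
\end{enumerate}
\end{theorem}

We use the bound of Erd\H{o}s and Rado \cite{ER52} for Ramsey's theorem in the following form. For $r\geq2$ there is a number $R_r$ with $\log^*R_r\in\Oh(r)$ such that, whenever the $r$-element subsets of a set of size $R_r$ are coloured with at most $r^r$ colours, there are $3r$ elements all of whose $r$-element subsets have the same colour.

\begin{proof}
a) Take $K=A$, $Q=m$ and $N=n+1$, and let $u\approx u'$ mean $\varphi(u)=\varphi(u')$. A word of length greater than $n$ has two nonempty prefixes with the same image. So every class contains a nonempty word of length at most $n$, which gives (C1). Condition (C2) holds because $\abs M=n$. Since $W\in\Oh(n\log^*(mn))$, the claim follows from Proposition~\ref{prop:T} and Lemmas~\ref{lem:finite} and~\ref{lem:injective}.

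b) Let $S$ be the Church-Rosser system and let $\nf(w)$ denote the irreducible descendant of $w$. It is the unique shortest word in the class of $w$, and its length is congruent to $\abs w$ modulo $n$. Put $q=\lfloor n/2\rfloor$ and fix a linear order on $B=A^q$. Let $k\geq1$ and $r=2k$. We claim that every subset of $B$ of size $R_r$ contains words $b_1<\dots<b_k$ such that $b_1\cdots b_k$ is irreducible.

Colour $\{b_1<\dots<b_r\}$ by the sequence of the lengths $\abs{\nf(b_1\cdots b_j)}$ for $1\leq j\leq r$. The $j$-th length lies between $0$ and $jq$ and is congruent to $jq$ modulo $n$, so it takes at most $j/2+1\leq r$ values. Hence there are $3r$ elements whose $r$-element subsets all have one colour $(f(1),\dots,f(r))$. Let $b_1<\dots<b_{2r}$ be the smallest $2r$ of them. For $j\leq r$, every increasing product of $j$ of these words has an irreducible descendant of length $f(j)$. We show that
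\begin{equation}\label{eq:drop}
j<r\ \text{ and }\ f(j)<jq\qquad\text{imply}\qquad f(j+1)\leq f(j)-q .
\end{equation}
We have $f(j+1)\leq f(j)+q$, and the two sides are congruent modulo $n\geq2q$. So it suffices to exclude equality. Assume equality, choose $c_1<\dots<c_{2j}$ among $b_1,\dots,b_{2r}$, and put $y_i=\nf(c_i\cdots c_{i+j-1})$ for $1\leq i\leq j+1$. For $i\leq j$, the words $y_ic_{i+j}$ and $c_iy_{i+1}$ both lie in the class of $c_i\cdots c_{i+j}$ and have length $f(j+1)$. So they are equal. Combining these equations gives
\[
y_1c_{j+1}\cdots c_{2j}=c_1\cdots c_j\,y_{j+1}.
\]
Since $f(j)<jq$, we have $\abs{y_1}\leq jq-n\leq jq-q$. Thus $y_1c_{j+1}$ is a prefix of $c_1\cdots c_j$, and $c_{j+1}$ is determined by $c_1,\dots,c_j$. But with $c_i=b_i$ for $i\leq j$ we may take both $c_{j+1}=b_{j+1}$ and $c_{j+1}=b_{j+2}$. This contradiction proves \eqref{eq:drop}.

If $f(k)<kq$, then $k$ applications of \eqref{eq:drop} give $f(2k)\leq f(k)-kq<0$, which is impossible. So $f(k)=kq$, and the claim follows.

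Suppose that $R_r\leq\abs B^{1/2}$. By the claim and double counting, the number of $k$-element subsets of $B$ whose increasing product is irreducible is at least
\[
\binom{\abs B}{k}\Big/\binom{R_r}{k}\ \geq\ \left(\frac{\abs B}{R_r}\right)^{k}\ \geq\ m^{qk/2}.
\]
Different subsets give different products. We have $\log^*R_{2k}\in\Oh(k)$ and $\abs B^2\geq m2^q\geq m(n-1)$. So for all but finitely many pairs $(m,n)$ we can choose $k$ to be at least a fixed positive multiple of $\log^*(mn)$. The remaining pairs are covered by decreasing $c$, since the index is at least $n\geq 2$.
\end{proof}

The lower bound applies in particular to Parikh-reducing and subword-reducing systems. It improves the bound $(m^n-1)/(m-1)$ of \cite{Wal17} by an unbounded factor in the exponent. For example, no polynomial in $m$ bounds the size of the smallest Church-Rosser representation of the parity of the length.

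\section{Conclusion}
Every regular language has a subword-reducing, and hence a Parikh-reducing, Church-Rosser representation. It can be chosen of singly exponential size and such that each of its subgroups embeds into the syntactic monoid. For length-reducing representations the worst-case size is $m^{\Theta(n\log^*(mn))}$.

For subword-reducing representations our bounds do not match. Over a fixed alphabet with at least two letters, the logarithm of the worst-case size lies between constant multiples of $n\log^*n$ and $n^2\log^*n$. For a fixed monoid our upper bound is exponential in a power of $m$, and we do not know whether this is necessary. The latter question is open even for the group of order two.

\begin{thebibliography}{99}
\bibitem{BSTW86} J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan, and V.~K. Wei. A locally adaptive data compression scheme. \emph{Commun. ACM} 29 (1986), 320--330.
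\bibitem{BO93} R.~V. Book and F.~Otto. \emph{String-Rewriting Systems}. Springer, 1993.
\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. and Control} 70 (1986), 32--53.
\bibitem{DF17} V.~Diekert and L.~Fleischer. Church-Rosser systems, codes with bounded synchronization delay and local Rees extensions. In \emph{WORDS 2017}. arXiv:1707.00101.
\bibitem{DKRW15} V.~Diekert, M.~Kufleitner, K.~Reinhardt, and T.~Walter. Regular languages are Church-Rosser congruential. \emph{J. ACM} 62(5) (2015). Preprint arXiv:1202.1148.
\bibitem{DKW12} V.~Diekert, M.~Kufleitner, and P.~Weil. Star-free languages are Church-Rosser congruential. \emph{Theoret. Comput. Sci.} 454 (2012), 129--135.
\bibitem{ER52} P.~Erd\H{o}s and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc. (3)} 2 (1952), 417--439.
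\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.
\bibitem{Kri82} W.~Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.
\bibitem{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.} 21 (1992), 193--201.
\bibitem{MNO88} R.~McNaughton, P.~Narendran, and F.~Otto. Church-Rosser Thue systems and formal languages. \emph{J. ACM} 35 (1988), 324--344.
\bibitem{MSU97} K.~Mehlhorn, R.~Sundar, and C.~Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica} 17 (1997), 183--198.
\bibitem{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM J. Comput.} 24 (1995), 1259--1277.
\bibitem{NW02} G.~Niemann and J.~Waldmann. Some regular languages that are Church-Rosser congruential. In \emph{DLT 2001}, LNCS 2295, Springer, 2002.
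\bibitem{Wal17} T.~Walter. Parikh-reducing Church-Rosser representations for some classes of regular languages. arXiv:1703.10056, 2017.
\end{thebibliography}

\end{document}
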